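# Bishop–Gromov comparison in arbitrary signature, and a question of Ehrlich and Sánchez

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bishop and Bishop–Gromov theorems for star-shaped sets in semi-Riemannian manifolds of arbitrary index, in spacelike as well as timelike directions. Besides the Ricci bound, we assume only that the curvature of degenerate radial planes does not change sign. This assumption is vacuous in the Riemannian and timelike Lorentzian cases, and it is the weakest possible among pointwise invariant conditions of a natural kind. We also show that the Jacobian of the exponential map can be prescribed asymptotically, direction by direction, on globally hyperbolic spacetimes that satisfy the Ricci bound in all timelike directions. This gives the optimal comparison constant for each shape. It also proves that the extra hypotheses in the Ehrlich–Sánchez theorem are necessary, as those authors expected.

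## 1. Introduction

### 1.1. Notation

Let $(M,g)$ be a smooth semi-Riemannian manifold of dimension $n=m+1\ge2$. Fix $p\in M$ and $c\in\mathbb R$. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

Let $\Sigma=\{\xi\in T_pM: g(\xi,\xi)=\pm1\}$, with its induced metric $h_\Sigma$ and measure $d\xi$. For $\xi\in\Sigma$ put $\varepsilon=g(\xi,\xi)$ and $\kappa=\varepsilon c$, and define $s$ and $w$ by
$$s''+\kappa s=0,\quad s(0)=0,\quad s'(0)=1,\qquad w(t)=\int_0^t s^m .$$
We suppress the dependence of $\kappa,s,w$ on $\varepsilon$. In normal coordinates, the metric of constant curvature $c$ is $g_c=\varepsilon\,dt^2+s(t)^2h_\Sigma$. It is smooth at the origin and across the null cone.

A *star* is a nonempty bounded open set $D\subset T_pM$ with $tD\subset D$ for $0<t\le1$. It need not contain $0$. Its *cut function* is $\rho(\xi)=\sup\{t>0:t\xi\in D\}$, where $\sup\emptyset=0$. The star is *admissible* if $\exp_p$ is a diffeomorphism from $D$ onto its image. The SCLV sets of [ES] are the images of admissible stars in the future cone of a Lorentzian manifold.

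The *radial geodesics* are $\gamma_\xi(t)=\exp_p(t\xi)$ for $\xi\in\Sigma$ and $0\le t<\rho(\xi)$. Identify $\gamma_\xi'(t)^\perp$ with $\xi^\perp$ by parallel transport. Let $R_\xi(t)=R(\cdot,\gamma_\xi')\gamma_\xi'$ be the Jacobi operator, and define
$$A_\xi''+R_\xi A_\xi=0,\quad A_\xi(0)=0,\quad A_\xi'(0)=I,\qquad S_\xi=A_\xi'A_\xi^{-1}.$$
The null cone has measure zero. So the volumes of $\exp_pD$ and of its transplant to the model space are
$$V(D)=\int_\Sigma\int_0^{\rho(\xi)}\det A_\xi(t)\,dt\,d\xi,\qquad V_c(D)=\int_\Sigma w(\rho(\xi))\,d\xi .$$
The basic hypothesis is

**(Ric)** $\operatorname{Ric}(\gamma',\gamma')\ge (n-1)c\,g(\gamma',\gamma')$ along every radial geodesic $\gamma$.

### 1.2. Previous results

Extending [EJK], Ehrlich and Sánchez [ES, Theorems 2.2 and 2.3] proved that (Ric) implies $V(D)\le V_c(D)$ for SCLV sets. They also proved that $r\mapsto V(rD)/V_c(rD)$ is non-increasing, provided that

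**(A)** $c=0$, or **(B)** $\rho$ is constant on $\{\rho>0\}$.

They argued that a counterexample should exist without (A) and (B), but did not construct one [ES, §3]. For other indices, and for spacelike directions, they obtained only local results by Taylor expansion [ES, §5].

Timelike volume comparison has since been extended to hypersurfaces [TG], to $C^{1,1}$ and Lipschitz metrics [Gf, BS], to Finsler spacetimes [Lu], and to synthetic spaces [CM, Br, BM]. Null cones are treated in [Gr]. All of these concern causal geodesics in Lorentzian signature. The Bishop–Gromov theorems of [Lu] keep hypothesis (B). Those of [CM, Br, BM, BS] truncate a star-shaped set at level sets of the time separation.

In arbitrary index, Andersson and Howard [AH] proved a matrix Riccati comparison under the bound $R\ge K$, meaning
$$g(R(X,Y)Y,X)\ge K\big(g(X,X)g(Y,Y)-g(X,Y)^2\big),$$
and under the reverse bound $R\le K$. Such bounds yield triangle comparison [AB] and comparison of Lorentzian celestial spheres [DGH]. They do not directly compare $V$ with $V_c$, because the trace is not monotone for the ordering of operators on an indefinite space. The usual Ricci argument also fails, because $S_\xi$ may have non-real eigenvalues. I know of no previous Bishop–Gromov theorem for indefinite $\xi^\perp$.

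### 1.3. New results

Our additional hypothesis is a sign condition on null sectional curvature, a notion studied by Harris [Ha].

**(N)** Along each radial geodesic $\gamma$, the numbers $g(R(x,\gamma'(t))\gamma'(t),x)$, for all $t$ and all null $x\perp\gamma'(t)$, are either all $\ge0$ or all $\le0$.

The sign may depend on $\gamma$.

**Theorem A.** *Let $D$ be an admissible star in a semi-Riemannian manifold of any index, and assume (Ric) and (N). Then $\rho\le\pi/\sqrt\kappa$ wherever $\kappa>0$, and $\det A_\xi/s^m$ is non-increasing on $(0,\rho(\xi))$ with initial value $1$. Moreover:*

*(a) $V(D)\le V_c(D)$. Equality holds if and only if $(S_\xi-\frac{s'}{s}I)^2=0$ along all radial geodesics. If every $\xi^\perp$ involved is definite, this says that $\exp_p^*g=g_c$ on $D$.*

*(b) For $0<r\le1$ define $\rho_r\le\rho$ by $w(\rho_r)=r^nw(\rho)$, and let $D_r=\{t\xi:0<t<\rho_r(\xi)\}$. Then $V(D_r)/V_c(D_r)$ is non-increasing in $r$. If it takes the same value at $r<R$, then equality holds in (a) for $D_R$.*

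*(c) For every star $D'\subset D$, with cut function $\rho'$, and every $\lambda\ge0$,*
$$V(D)\le\lambda V(D')+\int_\Sigma\big(w(\rho)-\lambda w(\rho')\big)_+\,d\xi. \tag{1}$$

Hypothesis (N) holds in each of the following situations.

* The spaces $\xi^\perp$ are definite. This covers Riemannian manifolds and SCLV sets.
* $R\ge K$ or $R\le K$ for some $K$, which need not be related to $c$.
* $n=3$ or $g$ is conformally flat, and $\operatorname{Ric}\ge(n-1)c\,g$ as quadratic forms. Indeed, for $n\ge3$ the quantity in (N) then equals $\varepsilon\operatorname{Ric}(x,x)/(n-2)$. In these cases the Ricci bound alone gives comparison on whole normal neighbourhoods.

For SCLV sets, $D_r=rD$ in case (A), and $(D_r)$ is a reparametrization of $(rD)$ in case (B). So Theorem A contains [ES, Theorems 2.2 and 2.3]. For definite $\xi^\perp$, parts (b) and (c) are short consequences of the classical Jacobian comparison. The substance of Theorem A is the indefinite case.

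Next we show that (N) cannot be weakened. Fix the signature and $\varepsilon$, and let $(E,\langle\,,\rangle)$ be a scalar product space isometric to $\xi^\perp$. A *pointwise condition* is a set $\mathcal K$ of trace-free self-adjoint operators on $E$ that is invariant under conjugation by $O(E)$ and under multiplication by numbers in $[0,1]$. A star with directions of sign $\varepsilon$ *satisfies* $\mathcal K$ if the trace-free parts of all its radial Jacobi operators lie in $\mathcal K$. The two alternatives in (N) are the pointwise conditions
$$\mathcal C_\pm=\{W:\ \pm\langle Wx,x\rangle\ge0\text{ for all null }x\}.$$

**Theorem B.** *Let $\mathcal K$ be a pointwise condition contained in neither $\mathcal C_+$ nor $\mathcal C_-$. For every $c$ and every $\Lambda>0$ there is a manifold with an admissible star $D$ that satisfies $\mathcal K$, has equality in (Ric), and has $V(D)>\Lambda V_c(D)$.*

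Finally we turn to the question of Ehrlich and Sánchez. Let $H$ be the future unit hyperboloid in Minkowski space $\mathbb R^n_1$. Fix $c$ and a star $D$ in the future timelike cone, with $\sup\rho<\pi/\sqrt{-c}$ if $c<0$.

Let $\mathcal M(D,c)$ be the class of smooth globally hyperbolic spacetimes, with a point $p$ and an isometric identification $T_pM=\mathbb R^n_1$, such that $D$ is admissible and
$$\operatorname{Ric}(v,v)\ge(n-1)c\,g(v,v)\quad\text{for all timelike }v\in TM. \tag{2}$$

**Theorem C.** *For every measurable $\theta:H\to[0,1]$ there is a sequence in $\mathcal M(D,c)$ along which*
$$\int_H\int_0^{\rho(\xi)}\big|\det A_\xi(t)-\theta(\xi)s(t)^m\big|\,dt\,d\xi\longrightarrow0 .$$

**Corollary D.** *With $D$ and $c$ as above:*

*(i) For every $D'$ and $\lambda$, the integral in (1) is the smallest constant for which (1) holds throughout $\mathcal M(D,c)$.*

*(ii) For $0<r<R\le1$,*
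$$\sup_{\mathcal M(D,c)}\frac{V(RD)}{V(rD)}=\operatorname*{ess\,sup}_{\{\rho>0\}}\frac{w(R\rho)}{w(r\rho)}.$$

*(iii) For any fixed $0<r<R\le1$, the inequality $V(RD)/V_c(RD)\le V(rD)/V_c(rD)$ holds throughout $\mathcal M(D,c)$ if and only if $c=0$ or $\rho$ is almost everywhere constant on $\{\rho>0\}$.*

Thus the counterexample predicted in [ES] exists in every dimension, for every $c\ne0$, and for every such $D$ whose cut function is not essentially constant. It can be taken globally hyperbolic, with the Ricci bound holding in all timelike directions and not only the radial ones.

## 2. Proof of Theorem A

Let $E$ be a real vector space of dimension $m$ with a nondegenerate scalar product. The first part of the following lemma is classical linear algebra; we include the proof.

**Lemma 1.** *Let $S$ be a self-adjoint operator on $E$.*

*(i) If $\langle Sx,x\rangle<0$ for all null $x\neq0$, then all eigenvalues of $S$ are real.*

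*(ii) If $S$ is nilpotent and $\langle Sx,x\rangle\le0$ for all null $x$, then $S^2=0$.*

*Proof.* (i) Extend the scalar product complex bilinearly. Suppose that $Sz=\lambda z$ with $z\ne0$ and $\lambda\notin\mathbb R$. Then $\lambda\langle z,\bar z\rangle=\langle Sz,\bar z\rangle=\bar\lambda\langle z,\bar z\rangle$, so $\langle z,\bar z\rangle=0$. Multiplying $z$ by a unit complex number, we may also assume $\operatorname{Re}\langle z,z\rangle=0$. Writing $z=x+iy$, these two equations say that $x$ and $y$ are null. Hence
$$0=\langle Sz,\bar z\rangle=\langle Sx,x\rangle+\langle Sy,y\rangle<0,$$
a contradiction.

(ii) Suppose that $S^{k+1}=0$ and $z=S^kx\ne0$, with $k\ge2$. Then $Sz=0$ and $z$ is null. If $\langle y,z\rangle\ne0$, then $y+\mu z$ is null for some $\mu\in\mathbb R$, so
$$\langle Sy,y\rangle=\langle S(y+\mu z),y+\mu z\rangle\le0.$$
Such $y$ are dense, so the form $\langle S\cdot,\cdot\rangle$ is semidefinite. For $y=S^{k-1}x$ we have $\langle Sy,y\rangle=\langle S^{2k-1}x,x\rangle=0$. Semidefiniteness gives $z=Sy=0$, a contradiction. ∎

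The key point is that the Riccati equation preserves a sign on the null cone.

**Lemma 2.** *Let $R(t)$, $0\le t<b$, be a smooth family of self-adjoint operators with $\langle R(t)x,x\rangle\ge0$ for all null $x$. Let $A''+RA=0$, $A(0)=0$, $A'(0)=I$, and suppose that $A$ is invertible on $(0,b)$. Then, for $0<t<b$, the operator $S=A'A^{-1}$ has real spectrum and satisfies $\langle Sx,x\rangle\le0$ for all null $x$.*

*Proof.* The Wronskian $A^*A'-A'^*A$ vanishes identically, so $S$ is self-adjoint. Also $S'=-S^2-R$. If $E$ is definite there is nothing more to prove.

Otherwise let $\mathcal N$ be the compact set of null vectors of length one in an auxiliary Euclidean norm. Assume first that $\langle R(t)x,x\rangle>0$ on $[0,b)\times\mathcal N$, and put $f(t,x)=\langle S(t)x,x\rangle$. Since
$$S(t)=t^{-1}I-\tfrac t3R(0)+O(t^2),$$
we have $f(t,\cdot)<0$ on $\mathcal N$ for small $t>0$.

Suppose that this fails for the first time at $t_0$, with $f(t_0,x_0)=0$ and $x_0\in\mathcal N$. Then $\partial_tf(t_0,x_0)\ge0$. On the other hand, $x_0$ maximizes $f(t_0,\cdot)$ on the null cone, which is a regular level set near $x_0$. By Lagrange multipliers, $S(t_0)x_0=\lambda x_0$ for some real $\lambda$. Therefore
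$$\partial_tf(t_0,x_0)=-\lambda^2\langle x_0,x_0\rangle-\langle R(t_0)x_0,x_0\rangle<0,$$
a contradiction. So $f<0$ on $(0,b)\times\mathcal N$, and Lemma 1(i) applies.

In general, choose a self-adjoint $P$ for which $\langle P\cdot,\cdot\rangle$ is positive definite, and replace $R$ by $R+\eta P$ with $\eta>0$. Fix $b'<b$. As $\eta\to0$, the corresponding solutions satisfy $A_\eta'\to A'$ and $A_\eta(t)/t\to A(t)/t$ uniformly on $[0,b']$. So $A_\eta$ is invertible on $(0,b']$ for small $\eta$, and $S_\eta\to S$ pointwise there. Both conclusions pass to the limit. ∎

*Proof of Theorem A.* Fix a radial geodesic. By (N), Lemma 2 applies to $\xi^\perp$ with one of the scalar products $\pm g$. Hence $S$ has real spectrum. It follows that $\operatorname{tr}S^2\ge(\operatorname{tr}S)^2/m$, with equality exactly when all eigenvalues coincide.

The function $y=(\det A)^{1/m}=t+O(t^3)$ satisfies
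$$m\frac{y''}{y}=-\operatorname{Ric}(\gamma',\gamma')-\Big(\operatorname{tr}S^2-\frac{(\operatorname{tr}S)^2}{m}\Big)\le-m\kappa. \tag{3}$$
So $(y's-ys')'\le0$ as long as $s>0$. Thus $y/s$ is non-increasing with initial value $1$. Since $y>0$ on $(0,\rho)$, the function $s$ has no zero there. This proves the first assertions.

Put
$$\Psi_\xi(t)=\frac1{w(t)}\int_0^t\det A_\xi .$$
This is the mean of $(y/s)^m$ over $(0,t)$ with weight $s^m$. It is therefore non-increasing and at most $1$. If it takes the same value at $t_1<t_2$, then $y=s$ on $(0,t_2)$.

(a) Integrating $\det A\le s^m$ gives the inequality. If equality holds, continuity gives $y=s$ along every radial geodesic. By (3), all eigenvalues of $S$ then equal $s'/s$. So $S-\frac{s'}sI$ is nilpotent, and its square vanishes by Lemmas 2 and 1(ii). Conversely, nilpotency gives $\operatorname{tr}S=ms'/s$, hence $y=s$. On a definite space a nilpotent self-adjoint operator is zero. In that case the condition reads $A=sI$, that is, $\exp_p^*g=g_c$.

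(b) Both claims follow from
$$\frac{V(D_r)}{V_c(D_r)}=\frac1{V_c(D)}\int_{\{\rho>0\}}\Psi_\xi(\rho_r)\,w(\rho)\,d\xi .$$

(c) In each direction with $\rho>0$,
$$\int_0^\rho\det A-\lambda\int_0^{\rho'}\det A\le\Psi_\xi(\rho)\big(w(\rho)-\lambda w(\rho')\big)\le\big(w(\rho)-\lambda w(\rho')\big)_+ .$$
Integrate over $\Sigma$. ∎

## 3. Proof of Theorem B

The hypothesis on $\mathcal K$ forces $E$ to be indefinite. Choose null vectors $\ell,\ell'$ with $\langle\ell,\ell'\rangle=1$, and put $N=\langle\cdot,\ell\rangle\ell$ and $N'=\langle\cdot,\ell'\rangle\ell'$.

**Step 1: $\mu N$ and $-\mu N'$ lie in the closure of $\mathcal K$ for all $\mu>0$.** Some $W\in\mathcal K$ has $\langle Wx,x\rangle>0$ for a null $x$. By Witt's theorem and invariance, we may take $x=\ell'$.

Let $B_r\in O(E)$ multiply $\ell'$ by $r$, multiply $\ell$ by $1/r$, and fix $\{\ell,\ell'\}^\perp$. As $r\to\infty$ we have $r^{-1}B_r\to\langle\cdot,\ell\rangle\ell'$. Therefore
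$$r^{-2}B_r^{-1}WB_r\to\langle W\ell',\ell'\rangle N .$$
Any fixed positive multiple of the left side lies in $\mathcal K$ for large $r$. The argument for $-\mu N'$ is the same.

**Step 2: an explicit Jacobi tensor.** Choose $T$ with $s>0$ on $(0,T]$. Let $a$ and $b$ be smooth functions supported in $(T/5,2T/5)$ and $(3T/5,4T/5)$ respectively. We claim that for $R=\kappa I+aN+bN'$,
$$\det A(t)=s(t)^{m-2}\Big[s(t)^2-\Big(\int_0^Tas^2\Big)\int_0^tb(r)\,s(t-r)^2\,dr\Big]. \tag{4}$$

On $\{\ell,\ell'\}^\perp$ we have $A=sI$. In the basis $(\ell,\ell')$, the rows $A_1,A_2$ of the remaining block satisfy
$$A_1''+\kappa A_1=-aA_2,\qquad A_2''+\kappa A_2=-bA_1 .$$
Hence
$$A_2(t)=(0,s(t))-\int_0^ts(t-r)b(r)A_1(r)\,dr .$$
In particular $A_2=(0,s)$ on the support of $a$. So $A_1=(s,f)$, where $f''+\kappa f=-as$ and $f(0)=f'(0)=0$.

Let $t\ge r$ lie beyond the support of $a$. As a function of $t$, the determinant $\det(A_1(t),A_1(r))$ solves $u''+\kappa u=0$ and vanishes at $t=r$. Its derivative there is $(s'f-sf')(r)=\int_0^Tas^2$. So it equals $s(t-r)\int_0^Tas^2$, and (4) follows.

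Take $a=\mu\phi_1$ and $b=-\mu\phi_2$, where $\phi_1,\phi_2$ are nonzero bump functions with values in $[0,1]$. By (4), $A$ is invertible on $(0,T]$, and $\int_0^T\det A>\Lambda w(T)$ for large $\mu$. By Step 1 and continuous dependence of $A(t)/t$ on $R$, both properties persist for
$$R=\kappa I+\phi_1W_1+\phi_2W_2$$
with suitable $W_1,W_2\in\mathcal K$. This operator has trace $m\kappa$. Its trace-free part lies in $\mathcal K$ for all $t$, because $\phi_1$ and $\phi_2$ have disjoint supports.

**Step 3: realization by a metric.** In flat space of the given signature, choose a relatively compact open set $\Omega$ of unit vectors of sign $\varepsilon$, small enough to carry a smooth family of isometries $e:T_\xi\Omega\to E$. On $D=\{t\xi:\xi\in\Omega,\ 0<t<T\}$ put
$$g=\varepsilon\,dt^2+\langle A(t)e(\cdot),A(t)e(\cdot)\rangle .$$
For $t<T/5$ this is $g_c$, so $g$ extends smoothly to the union of $D$ and a small ball about $0$. The $t$-lines are geodesics. Hence $\exp_0$ is the identity on $D$, and $D$ is admissible.

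Since $A^*A'=A'^*A$, covariant differentiation along a $t$-line is $\partial_t+A^{-1}A'$ in the frame $e$. So the fields $A(t)^{-1}x$, $x\in E$, are parallel. In this parallel frame, the $t$-independent fields, which are Jacobi fields, are $A(t)x$. Thus every radial geodesic has Jacobi tensor $A$ and Jacobi operator $R$. This proves Theorem B. ∎

**Remark (equality).** Taking $b=0$ and $0\le a\not\equiv0$ in (4) gives metrics of non-constant curvature that satisfy (Ric) and (N), with $V(D)=V_c(D)$. So in the indefinite case the equality statement of Theorem A(a) cannot be improved to isometry.

## 4. Proof of Theorem C

Here $\kappa=-c$. Put $T=\sup\rho$, and choose $T<T_1<T_2$ with $s>0$ on $(0,T_2]$. For any metric write
$$Q=\operatorname{Ric}+m\kappa g,$$
so that (2) says $Q\ge0$ on timelike vectors.

The measure $w(\rho)\,d\xi$ is finite. By approximation in $L^1$ of this measure, we may assume that $\theta$ is smooth, $0<\theta\le1$, and $\theta=1$ outside a compact set.

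We first build a cone-like spacetime whose cross-sections change slowly in $\log t$. This adapts a Riemannian construction of Colding and Naber [CN, Lemma 2.1]. They keep the volume form of the cross-section fixed, whereas we let it decrease by a prescribed factor. We then transfer the deformation from the singular vertex to a regular base point.

### Step 1. The cross-sections

Fix $\xi_0\in H$, with hyperbolic polar coordinates $(\beta,\omega)$ about it. For $0<k<1$ let
$$h_0=d\beta^2+k^{-2}\sinh^2(k\beta)\,d\omega^2 .$$
This is a complete metric on $H$ with $\operatorname{Ric}=-(m-1)k^2h_0$. Its volume form is $\mu_0=j_k\,d\xi$, where $j_k\to1$ locally uniformly as $k\to1$. Put $\nu=(m-1)(1-k^2)/2$.

*Claim.* There is a smooth path of metrics $h_z$, $0\le z\le1$, starting at $h_0$ and equal to $h_0$ outside a fixed compact set, such that
$$\operatorname{Ric}(h_z)\ge(\nu-(m-1))h_z,\qquad d\mathrm{vol}_{h_z}=(1-z(1-\theta))\mu_0 . \tag{5}$$

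To prove this, choose a compactly supported smooth $b\ge0$ with $\int b\,\mu_0=\int(1-\theta)\mu_0$. We can make $b$ as small as we like in $C^2$, by taking a multiple of a cutoff function of a very large ball. Then the metrics $\tilde h_z=(1-zb)^{2/m}h_0$ satisfy the Ricci bound in (5).

We correct their volume forms by Moser's method [Mo]. Write $(1-\theta-b)\mu_0=d\alpha$, with $\alpha$ compactly supported. The forms
$$\mu_{z,\lambda}=(1-z(1-\theta))\mu_0+\lambda z\,d\alpha,\qquad 0\le\lambda\le1,$$
are positive, and $\mu_{z,1}=d\mathrm{vol}_{\tilde h_z}$. Define a $\lambda$-dependent vector field $X$ by $\iota_X\mu_{z,\lambda}=-z\alpha$, and let $\varphi_z$ be its flow at $\lambda=1$. Then $\varphi_z^*\mu_{z,1}=\mu_{z,0}$ and $\varphi_0=\mathrm{id}$. The metrics $h_z=\varphi_z^*\tilde h_z$ prove the claim.

Put $B=\frac12h_z^{-1}\partial_zh_z$. By (5), $\operatorname{tr}B\le0$.

### Step 2. A slowly varying cone

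Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $\delta>0$ put $\eta=\delta^{3/2}$ and $t_1=\delta e^{-1/\delta}$, and define
$$\zeta(t)=\eta\,t\,\chi(t/t_1),\qquad u(t)=1-\int_0^t\frac{\zeta}{s^2},\qquad a=su,\qquad z(t)=\chi\big(\delta\log(t/t_1)\big).$$
Thus $a=s$ for $t\le t_1/2$. Also $z=0$ for $t\le t_1e^{1/(2\delta)}$, and $z=1$ for $t\ge\delta$. On $(0,T_2)\times H$ consider
$$\bar g=-dt^2+a^2h_0,\qquad \hat g=-dt^2+a^2h_{z(t)} .$$

**Lemma 3.** *Let $\delta$ be small. If $m\ge2$, then $Q_{\bar g}$ is positive semidefinite everywhere, and $Q_{\hat g}$ is positive definite on $\{t\ge t_1\}$. If $m=1$, then $Q_{\bar g}(\partial_t,\partial_t)\ge0$ everywhere, and $Q_{\hat g}(\partial_t,\partial_t)>0$ on $\{t\ge t_1\}$.*

*Proof.* All implied constants are independent of $\delta$ and uniform on $(0,T_2)\times H$. Note that $s$ is comparable to $t$ there.

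We have $0\le\zeta'=O(\eta)$, with $\zeta'=\eta$ for $t\ge t_1$. Also
$$1-u=O\big(\eta\log(2T_2/t_1)\big)=O(\delta^{1/2}).$$
Direct differentiation gives
$$\frac{a'}a=\frac{s'}s+O\Big(\frac\eta t\Big),\qquad \frac{a''}a=-\kappa-\frac{\zeta'}{s^2u},\qquad 0\le z'=O\Big(\frac\delta t\Big),\qquad z''=-\frac{z'}t+O\Big(\frac{\delta^2}{t^2}\Big).$$

For a metric $-dt^2+G_t$, put $L=\frac12G^{-1}G'$. For $X$ tangent to $H$, the Gauss, Codazzi and Riccati equations give
$$\begin{aligned}
\operatorname{Ric}(\partial_t,\partial_t)&=-\operatorname{tr}L'-\operatorname{tr}L^2,\\
\operatorname{Ric}(\partial_t,X)&=(\operatorname{div}_GL)(X)-X(\operatorname{tr}L),\\
\operatorname{Ric}(X,X)&=\operatorname{Ric}_G(X,X)+G\big((L'+(\operatorname{tr}L)L)X,X\big).
\end{aligned}$$
For $\hat g$ we have $L=\frac{a'}aI+z'B$. Hence
$$Q(\partial_t,\partial_t)=\frac{m\zeta'}{s^2u}-z'\Big(\frac{2a'}a-\frac1t\Big)\operatorname{tr}B+O\Big(\frac{\delta^2}{t^2}\Big).$$
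Where $z'\ne0$ we have $t\le\delta$, and so $2a'/a>1/t$. Since $\operatorname{tr}B\le0$, the second term is nonnegative. Therefore
$$s^2Q(\partial_t,\partial_t)\ge\eta/2\qquad(t\ge t_1). \tag{6}$$

Let $G(X,X)=1$. The mixed component involves only $z'B$, so
$$s^2Q(\partial_t,X)=O(\delta). \tag{7}$$
Finally, by (5) and the identity $s'^2=1-\kappa s^2$,
$$Q(X,X)\ge m\kappa+\frac{\nu-(m-1)}{a^2}+\frac{a''}a+(m-1)\frac{a'^2}{a^2}-O\Big(\frac\delta{t^2}\Big)\ge\frac{\nu-O(\delta^{1/2})}{s^2}. \tag{8}$$

If $m\ge2$, then $\nu>0$. Since $\delta^2=o(\eta)$, estimates (6)–(8) show that $Q_{\hat g}$ is positive definite on $\{t\ge t_1\}$. For $\bar g$, the mixed component vanishes, $Q(\partial_t,\partial_t)=m\zeta'/(s^2u)\ge0$, and (8) still holds. ∎

### Step 3. The exponential map of $\bar g$ near the vertex

Fix $k$ and $\delta$. For $0<\sigma<t_1/2$ let $p_\sigma=(\sigma,\xi_0)$. Identify $\mathbb R^n_1$ isometrically with the tangent space at $p_\sigma$, by sending $\xi_0$ to $\partial_t$ and $X\in\xi_0^\perp=T_{\xi_0}H$ to $X/a(\sigma)$. Put
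$$\Phi_\sigma(\tau,\xi)=\exp^{\bar g}_{p_\sigma}(\tau\xi)\qquad(\tau>0,\ \xi\in H),$$
wherever this is defined. We identify $(\tau,\xi)$ with $\tau\xi\in\mathbb R^n_1$.

**Lemma 4.** *(i) $\Phi_\sigma$ is a diffeomorphism onto its image.*

*(ii) As $\sigma\to0$, $\Phi_\sigma\to\mathrm{id}$ in $C^\infty$ on compact subsets of $(0,T_2)\times H$.*

*(iii) For small $\sigma$, the map $\Phi_\sigma$ is defined on $D$, and $\Phi_\sigma(D)\subset\{t<T_1\}$.*

*Proof.* Use the $h_0$-normal coordinates $x=\beta\omega\in\xi_0^\perp$. Let $P$ be $a(\sigma)$ times the component of $\xi$ in $\xi_0^\perp$. The geodesic with initial velocity $\xi$ is given by
$$\frac{dt}{d\tau}=\sqrt{1+\frac{|P|^2}{a^2}},\qquad x(t)=\int_\sigma^t\frac{P\,dt'}{a\sqrt{a^2+|P|^2}}. \tag{9}$$
It exists until $t$ reaches $T_2$.

(i) We may use $(t,P)$ as coordinates in place of $(\tau,\xi)$. For fixed $t>\sigma$, the map $P\mapsto x(t)$ is the gradient of $\int_\sigma^ta^{-1}\sqrt{a^2+|P|^2}\,dt'$. This function has positive definite Hessian, so its gradient is an injective local diffeomorphism.

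(ii) The formulas (9) do not involve $k$, so we may compute $\Phi_\sigma$ with $k=1$. Then $\bar g=g_c$ on $\{t\xi:t<t_1/2\}$, so $\bar g$ extends smoothly to a neighbourhood of $0\in\mathbb R^n_1$. The points $p_\sigma=\sigma\xi_0$ tend to $0$, and our identifications of their tangent spaces tend to the identity. The geodesics from $0$ are $\tau\mapsto\tau\xi$. The claim follows from smooth dependence of geodesics on their initial data.

(iii) Since $D$ is bounded, $\tau|P|\le Ca(\sigma)$ on $D$. Put $t_*=(T_1-T)/2$ and take $\sigma<t_*$. On $[t_*,T_1]$ the function $a$ has a positive lower bound, so $dt/d\tau\le1+C'|P|$ there. Hence $t\le t_*+T+CC'a(\sigma)<T_1$ for small $\sigma$. ∎

### Step 4. Transferring the deformation

Let $\Theta$ be $\hat g-\bar g$ multiplied by a cutoff function of $t$ that equals $1$ for $t\le T_1$ and vanishes near $T_2$. The tensor $\Theta$ has no $dt$ components. Its support has a compact neighbourhood $Z\subset(t_1,T_2)\times H$.

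By Lemma 4, for small $\sigma$ the push-forward $(\Phi_\sigma)_*\Theta$, extended by zero, is smooth and supported in $Z$. It tends to $\Theta$ in $C^\infty$ as $\sigma\to0$. Define
$$M=(0,T_1)\times H,\qquad g_\sigma=\bar g+(\Phi_\sigma)_*\Theta .$$
Outside $Z$ we have $g_\sigma=\bar g$. On the compact set $Z\cap\{t\le T_1\}$ we have $g_\sigma\to\hat g$ in $C^2$. So $g_\sigma$ is Lorentzian for small $\sigma$. We check that $(M,g_\sigma,p_\sigma)\in\mathcal M(D,c)$.

*Curvature.* The strict inequalities of Lemma 3 persist on $Z\cap\{t\le T_1\}$, and the inequalities for $\bar g$ apply elsewhere. For $m\ge2$ this gives $Q_{g_\sigma}\ge0$ on all vectors. For $m=1$, the tensor $Q$ is a multiple of the metric, so $Q(\partial_t,\partial_t)\ge0$ gives (2).

*Global hyperbolicity.* For small $\sigma$, the function $t$ has timelike gradient, and all causal vectors satisfy $a(t)|dx|_{h_0}\le C|dt|$. Since $h_0$ is complete, $t$ takes every value in $(0,T_1)$ along each inextendible causal curve. So the level sets of $t$ are Cauchy hypersurfaces.

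*Admissibility.* By Lemma 4(iii), $\Phi_\sigma(D)\subset M$. On $D$ we have
$$\Phi_\sigma^*g_\sigma=\Phi_\sigma^*\bar g+\Theta .$$
By the Gauss lemma, the right side is $-d\tau^2$ plus a tensor without $d\tau$ components. So the curves $\tau\mapsto\Phi_\sigma(\tau,\xi)$ are geodesics of $g_\sigma$ as well. Since $g_\sigma=\bar g$ near $p_\sigma$, the exponential map of $g_\sigma$ at $p_\sigma$ equals $\Phi_\sigma$ on $D$. By Lemma 4(i), $D$ is admissible.

It remains to take limits. The volume form of $\Phi_\sigma^*g_\sigma$ is $\det A_\xi(\tau)\,d\tau\,d\xi$, and $\Phi_\sigma^*g_\sigma\to\hat g$ pointwise on $D$ as $\sigma\to0$. By (5),
$$\det A_\xi(\tau)\longrightarrow s(\tau)^m\,u(\tau)^m\big(1-z(\tau)(1-\theta(\xi))\big)\,j_k(\xi).$$
Letting $\delta\to0$ and then $k\to1$, the right side tends to $\theta(\xi)s(\tau)^m$.

By Theorem A, all these functions lie between $0$ and $s^m$, which is integrable over $D$. So each of the three limits holds in $L^1$, and a diagonal sequence proves Theorem C. ∎

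## 5. Proof of Corollary D

Along the sequence given by Theorem C,
$$V(D')\to\int_H\theta\,w(\rho')\,d\xi\qquad\text{for every star }D'\subset D .$$

(i) Take $\theta$ to be the indicator function of $\{w(\rho)>\lambda w(\rho')\}$. Then $V(D)-\lambda V(D')$ tends to the integral in (1).

(ii) On $\{\rho>0\}$ put $q=w(R\rho)/w(r\rho)$. This function is bounded; let $q^*$ be its essential supremum. Applying (1) to $rD\subset RD$ with $\lambda=q^*$ gives $V(RD)\le q^*V(rD)$. For $q_0<q^*$, take $\theta$ to be the indicator function of $\{q>q_0\}$. Then the limit of $V(RD)/V(rD)$ is at least $q_0$.

(iii) The ratio $V_c(RD)/V_c(rD)$ is the mean of $q$ with respect to $w(r\rho)\,d\xi$. By (ii), the inequality holds throughout $\mathcal M(D,c)$ exactly when this mean equals $q^*$, that is, when $q$ is almost everywhere constant.

If $c=0$, then $q=(R/r)^n$. If $c\ne0$, then $ts'(t)/s(t)$ equals $x\cot x$ or $x\coth x$ with $x=\sqrt{|c|}\,t$, so it is strictly monotone. Hence $s(\lambda t)/s(t)$ is strictly monotone in $t$, in the same direction for all $\lambda\in(0,1)$. So is
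$$\frac{w(t)}{t\,w'(t)}=\int_0^1\Big(\frac{s(\lambda t)}{s(t)}\Big)^m d\lambda .$$
Taking logarithmic derivatives, we see that $w(Rt)/w(rt)$ is strictly monotone in $t$. Thus $q$ is almost everywhere constant if and only if $\rho$ is. ∎

**Remark (other signatures).** Under the radial hypotheses (Ric) and (N), inequality (1) is sharp in every signature. Assume that, for each sign $\varepsilon$, there is $T$ larger than the supremum of $\rho$ over directions of that sign, with $s>0$ on $(0,T]$. Let $\theta:\Sigma\to(0,1]$ be smooth and equal to $1$ outside a compact set. Put
$$f_\delta(t)=\frac{\int_0^t\chi(r/\delta)s(r)^{-2}dr}{\int_0^T\chi(r/\delta)s(r)^{-2}dr},\qquad y=s\,\big(1-(1-\theta^{1/m})f_\delta\big),\qquad g=\varepsilon\,dt^2+y^2h_\Sigma .$$
This metric equals $g_c$ near the origin and near the null cone. Its radial Jacobi operators are the scalars $-y''/y$, so (N) holds. Since $(s^2f_\delta')'\ge0$, we have $y''+\kappa y\le0$, which is (Ric). Finally, $f_\delta\to1$ pointwise as $\delta\to0$, so $\det A=y^m\to\theta s^m$, and the proof of (i) applies.

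The proofs of (ii) and (iii) then also give counterexamples to the Riemannian version of the statement, with the radial Ricci hypothesis. These too were predicted in [ES, §3].
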